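\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Hermitian theta functions, Borcherds products and CM zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orders in definite composition algebras over which every binary hermitian theta function is a Borcherds product: they are $\Z$, $\Z[i]$ and $\Z[\sqrt{-2}]$. We give explicit products in the last case and for a further family over the Eisenstein integers. In any number of variables, the quadratic forms whose theta functions vanish only at CM points make up finitely many linear families. In weight $2$ we find all such families of dimension at least four.
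\end{abstract}

\maketitle

\section{Introduction}

By Jacobi's triple product identity, the series $\theta(q)=\sum_{n\in\Z}q^{n^2}$ is an infinite product. It is natural to ask the same of the theta function
\[
\vartheta_A(\tau)=\sum_{x\in\Z^g}q^{A(x)}\qquad(q=e(\tau)=e^{2\pi i\tau})
\]
of a positive definite quadratic form $A$. We call $\vartheta_A$ a \emph{Borcherds product} if it is the multiplicative lift \cite{B98} of a weakly holomorphic form of weight $1/2$ for the Weil representation of some lattice $(\Z,Nx^2)$. In that case $A$ \emph{has CM zeros}, meaning that all zeros of $\vartheta_A$ in the upper half-plane $\H$ are imaginary quadratic. This weaker property makes sense for rational $A$, and is preserved by scaling and by orthogonal sums.

Building on work of C.~F.~Hermann and of Borcherds \cite{B95}, Schwagenscheidt and Williams \cite{SW} proved that $\vartheta_A$ is a Borcherds product for every binary quadratic form and every binary hermitian form over $\Z[i]$. They also treated binary hermitian forms over the Lipschitz quaternions whose off-diagonal coefficient has last coordinate $b_4=0$. They gave a counterexample over the Eisenstein integers, found a product of level $5$ outside their families, and asked for a classification in weight $2$.

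We begin with two new families. The positive definite, integral binary hermitian forms over $\Z[\sqrt{-2}]$ are
\begin{equation}\label{form2}
A=a(x_1^2+2x_2^2)+b_1(x_1y_1+2x_2y_2)+b_2(x_2y_1-x_1y_2)+c(y_1^2+2y_2^2)
\end{equation}
with $a,b_1,b_2,c\in\Z$, $a>0$ and $N=8ac-2b_1^2-b_2^2>0$. Put
\[
f_1=\frac1{\theta(q)\theta(q^2)}=1-2q+2q^2-4q^3+\dots,\quad
f_2=\frac{\theta(-q)}{\theta(q^2)\theta(q^4)^2}=1-2q-2q^2+4q^3+\dots
\]
We write $f[n]$ for the $n$-th coefficient of a series $f$. Let $\sgn(\alpha,\gamma)$ be $(-1)^{(\alpha+1)(\gamma+1)}$ if $\alpha,\gamma\in\Z$, and $0$ otherwise. For $\lambda=(\alpha,\beta_1,\beta_2,\gamma)\in\Z^4$ set
\begin{equation}\label{dlambda}
d(\lambda)=\sgn(\alpha,\gamma)f_1[\Delta]+\sgn(\tfrac\alpha2,\tfrac\gamma2)f_2[\Delta],\qquad \Delta=\alpha\gamma-\beta_1^2-2\beta_2^2 .
\end{equation}

\begin{theorem}\label{thm2}
For every form \eqref{form2} the theta function $\vartheta_A$ is a Borcherds product. For large $\operatorname{Im}\tau$,
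\[
\vartheta_A(\tau)=\prod_{n=1}^\infty\Big(\frac{1+q^n}{1-q^n}\Big)^{d_A(n)},\qquad
d_A(n)=\sum_{a\alpha+b_1\beta_1+b_2\beta_2+c\gamma=n}d(\lambda).
\]
\end{theorem}

\begin{example}
For $a=b_1=b_2=c=1$ we have $N=5$, and we obtain the level $5$ product left unexplained in \cite{SW}:
\[
1+6q+18q^2+24q^3+\dots=\Big(\frac{1+q}{1-q}\Big)^{3}\Big(\frac{1+q^2}{1-q^2}\Big)^{0}\Big(\frac{1+q^3}{1-q^3}\Big)^{-7}\cdots
\]
\end{example}

The second family lives over $\Z[\omega]$, where $\omega=e(1/3)$. With $\eta_n=\eta(n\tau)$ let
\[
h_1=\frac{\eta_1^2\eta_6^5}{\eta_2\eta_3^7},\qquad h_2=\frac{\eta_3^2\eta_2^5}{\eta_6\eta_1^7},\qquad h_3=\frac{\eta_2^2\eta_3^5}{\eta_1\eta_6^7},\qquad h_4=\frac{\eta_6^2\eta_1^5}{\eta_3\eta_2^7},
\]
and
\begin{align*}
h&=2h_1(24\tau)-6h_2(8\tau)-h_3(12\tau+\tfrac12)+3h_4(4\tau+\tfrac12)\\
&=q^{-12}+2-6q+15q^4+36q^8-40q^9+\dots
\end{align*}

\begin{theorem}\label{thm3}
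Let $A(x,y)=2c|x|^2+\tr(bx\bar y/\sqrt{-3})+c|y|^2$ on $\Z[\omega]^2$, where $c\in\Z_{>0}$, $b\in\Z[\omega]$ and $N=6c^2-|b|^2>0$. Then $\vartheta_A$ is a Borcherds product. For large $\operatorname{Im}\tau$,
\[
\vartheta_A(\tau)=\prod_{n=1}^\infty(1-q^n)^{c_A(n)},\qquad
c_A(n)=\sum_{\substack{\alpha\in\Z,\ \beta\in\Z[\omega]\\ c\alpha+\tr(b\beta/\sqrt{-3})=n}}h[\alpha^2-8|\beta|^2].
\]
\end{theorem}

Theorem~\ref{thm2} completes the list of rings for which the result of \cite{SW} holds without restriction. Let $\mathbb A$ be $\Q$, an imaginary quadratic field, or a definite quaternion or octonion algebra over $\Q$. A binary hermitian form over $\mathbb A$ is $a|x|^2+\tr(\bar x(by))+c|y|^2$ with $a,c\in\Q$ and $b\in\mathbb A$.

\begin{theorem}\label{thmorders}
For an order $\OO\subset\mathbb A$ the following are equivalent.
\begin{enumerate}
\item The theta function of every positive definite, integer-valued hermitian form on $\OO^2$ is a Borcherds product.
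\item Every such form has CM zeros.
\item $\OO$ is $\Z$, $\Z[i]$ or $\Z[\sqrt{-2}]$.
\end{enumerate}
\end{theorem}

In particular, the hypothesis $b_4=0$ in \cite{SW} cannot be dropped; see also Example~\ref{exlipschitz}.

For arbitrary quadratic forms we prove a finiteness theorem. Identify forms with their Gram matrices. A \emph{family} is a $\Q$-vector space $V$ of quadratic forms on $\Z^g$ which contains a positive definite form, and contains $BA^{-1}B$ whenever $A,B\in V$ and $A$ is positive definite. The forms in Theorems~\ref{thm2} and~\ref{thm3} span families of dimension $4$ and $3$.

\begin{theorem}\label{thmfinite}
For every $g$ there are finitely many families $V_1,\dots,V_r$ such that a positive definite rational form in $g$ variables has CM zeros if and only if it is $\GL_g(\Z)$-equivalent to a member of some $V_j$.
\end{theorem}

\begin{theorem}\label{thmlow}
Let $g\in\{3,4\}$, and let $V$ be a family of dimension at least $g$ whose positive definite members all have CM zeros. Then either $V$ consists of orthogonal sums of forms of rank at most $2$, or $g=4$ and $V$ is the space of hermitian forms on $\Z[i]^2$ or $\Z[\sqrt{-2}]^2$.
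\end{theorem}

\begin{corollary}\label{corternary}
Up to equivalence, only finitely many primitive, indecomposable ternary forms have a theta function which is a Borcherds product.
\end{corollary}

\begin{remark}
Theorems~\ref{thmfinite} and~\ref{thmlow} classify the weight $2$ theta functions with CM zeros up to finitely many families of dimension at most $3$. We do not list these families, and our proof of finiteness is not effective, so the question in \cite{SW} is not fully settled.

Exceptional families of dimension $3$ do exist. In Theorem~\ref{thm3} take $c=2$ and $|b|^2=7$, which gives determinant $17^2$. This form is indecomposable, because unary forms have even determinant and odd determinants of binary forms are $3\bmod 4$. It is not hermitian over $\Z[i]$ or $\Z[\sqrt{-2}]$, because such forms have determinant $N^2$ with $N>0$ and $N\not\equiv1\bmod 8$.
\end{remark}

As in \cite{SW}, the product formulas come from restricting theta series in several variables. For Theorem~\ref{thm2} we construct a product of singular weight on $O(2,4)$ and identify it by the method of \cite{B95}. Singular products on lattices splitting two unimodular hyperbolic planes are classified in \cite{SWW}; our lattice is not of that kind. Theorem~\ref{thmfinite} combines the equidistribution method of Clozel and Ullmo \cite{CU} with the Andr\'e--Oort theorem for $\mathcal A_g$ \cite{T}. The density of intersection points needed there is in the spirit of \cite{TT}.

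Section~\ref{secprelim} recalls Borcherds' theorem. Sections~\ref{sec2} and~\ref{sec3} construct the two products, and Section~\ref{secfinite} proves Theorem~\ref{thmfinite}. The classification results are proved in Section~\ref{secnot}.

\section{Preliminaries - Borcherds products and their restrictions}\label{secprelim}

Let $(K,Q)$ be an even lattice of signature $(1,n-1)$ with $n\ge3$, dual lattice $K'$ and positive cone $\mathcal C$. The Weil representation acts on $\C[K'/K]$ by
\[
\rho_K(T)\e_\lambda=e(Q(\lambda))\e_\lambda,\qquad
\rho_K(S)\e_\lambda=\frac{e((n-2)/8)}{\sqrt{|K'/K|}}\sum_\mu e(-(\lambda,\mu))\e_\mu .
\]
Let $M^!_{k,K}$ be the space of weakly holomorphic forms $F=\sum c_F(\lambda,m)q^m\e_\lambda$ of weight $k$ for $\rho_K$. Slash operators on vector-valued functions include the factor $\rho(M)^{-1}$. We abbreviate $C(\lambda)=c_F(\lambda,Q(\lambda))$, and write $U$ for the unimodular hyperbolic plane.

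\begin{lemma}\label{lemlift}
Let $F\in M^!_{1-n/2,K}$. Suppose that $c_F(\lambda,m)$ is integral for $m\le0$ and non-negative for $m<0$, and that $C(\lambda)=0$ for all $\lambda\in K'$ with $Q(\lambda)<0$. Then
\[
\Psi(Z)=\prod_{0\ne\lambda\in K'\cap\overline{\mathcal C}}\big(1-e((\lambda,Z))\big)^{C(\lambda)}
\]
extends to a holomorphic modular form of weight $c_F(0,0)/2$ for $U\oplus K$ on $K_\R+i\mathcal C$. Its divisor is the sum of the hypersurfaces
\[
uQ(Z)-(\lambda,Z)+v=0,\qquad \pm(u,\lambda,v)\in\Z\times K'\times\Z,\quad Q(\lambda)<uv,
\]
with multiplicities $c_F(\lambda,Q(\lambda)-uv)$. For $A\in K\cap\mathcal C$ the function $\Psi(\tau A)$ is a Borcherds product for $(\Z,Q(A)x^2)$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem~13.3]{B98}. The only Weyl chamber is $\mathcal C$. Its Weyl vector is therefore fixed by a subgroup of finite index in $O(K)$, and so it is zero.

Pair $F$ with the theta series of $A^\perp\cap K$, as in \cite[\S3]{Ma} and \cite[\S5]{SW}. This gives a form of weight $1/2$ for $\Z A$ whose lift has exponents $\sum_{(\lambda,A)=m}C(\lambda)$. The lift is thus $q^\varrho\Psi(\tau A)$, and $\varrho=0$ because $\Psi(\tau A)$ is itself modular.
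\end{proof}

The following device keeps track of roots of unity. Let $L$ be a positive definite even lattice of rank $r$. For $\xi\in\C[L'/L]$ put
\[
[\xi]=\xi\Big/\sum_{x\in L'}\xi(x)q^{Q(x)},
\]
provided the denominator is not identically zero. This depends only on the line $\C\xi$. The theta transformation formula says that, in weight $-r/2$,
\begin{equation}\label{bracket}
[\xi]\,|\,M=[\rho_{L(-1)}(M)^{-1}\xi].
\end{equation}
We use the thetanulls $\theta_2=\sum q^{(n+1/2)^2/2}$, $\theta_3=\theta(q^{1/2})$ and $\theta_4=\theta(-q^{1/2})$, which have no zeros in $\H$.

\section{A Borcherds product on $O(2,4)$ - The proof of Theorem~\ref{thm2}}\label{sec2}

Let $\OO=\Z[\sqrt{-2}]$, and write $\beta=\beta_1+\beta_2\sqrt{-2}$. We take
\[
K'=\{\lambda=(\alpha,\beta,\gamma)\in\Z\times\OO\times\Z\},\qquad Q(\lambda)=\Delta/8,\quad\Delta=\alpha\gamma-|\beta|^2 .
\]
Then $K=8\Z\times2\sqrt{-2}\,\OO\times8\Z$. A class in $K'/K$ is given by $\alpha,\gamma\bmod 8$, $\beta_1\bmod4$ and $\beta_2\bmod2$. Put $\varphi(x,y)=(|x|^2,x\bar y,|y|^2)$ and
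\[
\Theta(Z)=\sum_{x,y\in\OO}e\big((\varphi(x,y),Z)\big).
\]
The form \eqref{form2} is the pairing of $\varphi(x,y)$ with a vector $A\in K$ of norm $N$, so $\vartheta_A(\tau)=\Theta(\tau A)$.

For the rest of this section let $t=q^{1/8}$ and
\[
a_n=\theta(t^n),\qquad \bar a_n=\theta(-t^n),\qquad b_n=\sum_{k\in\Z}t^{n(k+1/2)^2}.
\]
We regard $f_1$ and $f_2$ as series in $t$. All computations below use only the classical identities
\begin{gather*}
a_n=a_{4n}+b_{4n},\qquad \bar a_n=a_{4n}-b_{4n},\qquad a_n\bar a_n=\bar a_{2n}^2,\\
a_n^2=a_{2n}^2+b_{2n}^2,\qquad \bar a_n^2=a_{2n}^2-b_{2n}^2,\qquad b_n^2=2a_{2n}b_{2n}.
\end{gather*}

\subsection{The input}
Apply \eqref{bracket} to the lattices $(\Z,2x^2)$ and $(\Z,x^2)$, whose discriminant groups carry $\beta_1$ and $\beta_2$. On $\Z/4\Z$ set
\begin{gather*}
u_{(1:b)}=\Big[\sum_je(bj^2/8)\e_j\Big],\quad u_{(0:1)}=[\e_0],\quad u_{(4:1)}=[\e_2],\quad u_{(2:b)}=[\e_0+i^b\e_2]\ \ (b\text{ odd}),\\
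r_2=[\e_1+\e_3]=\frac{\e_1+\e_3}{b_4},\quad r_3=[\e_0+\e_2]=\frac{\e_0+\e_2}{a_4},\quad r_4=[\e_0-\e_2]=\frac{\e_0-\e_2}{\bar a_4}.
\end{gather*}
On $\Z/2\Z$ set $p_{(1:b)}=[\e_0+i^b\e_1]$, $p_{(0:1)}=[\e_0]$, $p_{(2:1)}=[\e_1]$, and
\begin{gather*}
\pi_2=\frac{p_{(0:1)}+p_{(2:1)}}2=\frac{\e_0}{2a_8}+\frac{\e_1}{2b_8},\qquad
\pi_3=\frac{p_{(1:1)}+p_{(1:3)}}2=\frac{a_8\e_0+b_8\e_1}{a_4^2},\\
\pi_4=\frac{p_{(1:0)}+p_{(1:2)}}2=\frac{a_8\e_0-b_8\e_1}{\bar a_4^2}.
\end{gather*}
The indices of $u$ and $p$ run over $\mathbb P^1(\Z/8\Z)$ and $\mathbb P^1(\Z/4\Z)$. Taking finite Fourier transforms gives $u_w|M=u_{wM}$ and $p_w|M=p_{wM}$ for $M=S$, and for $M=T$ this is clear. On the $r_j$ and the $\pi_j$, the matrix $T$ exchanges the indices $3,4$ and $S$ exchanges $2,4$.

Put $P_w=u_w\otimes p_w$ for $w\in\mathbb P^1(\Z/8\Z)$. Put also
\[
R(j,k,\zeta)=\frac{\theta_j^2\,r_j\otimes\pi_k+\zeta\,\theta_k^2\,r_k\otimes\pi_j}{\theta_j^2+\zeta\,\theta_k^2},
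\]
and let $R_w$ for $w=(1:0),(1:1),(1:2),(1:3),(0:1),(2:1)$ in $\mathbb P^1(\Z/4\Z)$ be, in this order,
\[
R(3,2,1),\quad R(4,2,i),\quad R(3,2,-1),\quad R(4,2,-i),\quad R(3,4,1),\quad R(3,4,-1).
\]
The transformation laws of the thetanulls give $R_w|M=R_{wM}$ in weight $-1$. The denominators of the $R_w$ have no zeros, since $\theta_3^4=\theta_2^4+\theta_4^4$. All other denominators are modular transforms of $a_4$, $a_8$ or $a_{16}$, so they have no zeros either.

For $v\in(\Z/8\Z)^2$ of order $8,4,2,1$ define, respectively,
\[
\Phi_v=-2P_v,\qquad \Phi_v=4R_{v/2},\qquad \Phi_v=2\sum_{4w\ne v}P_w,\qquad \Phi_v=0,
\]
where the sum runs over eight points $w\in\mathbb P^1(\Z/8\Z)$. Then $\Phi_v|M=\Phi_{vM}$. Finally let
\[
F_{(\alpha,\beta,\gamma)}=\frac18\sum_{b\bmod8}e(-\alpha b/8)\,\big(\Phi_{(\gamma,b)}\big)_\beta .
\]

\begin{proposition}\label{propF}
The form $F$ lies in $M^!_{-1,K}$. Its principal part consists of $q^{-1/2}$ in the class $(4,2,4)$ and $q^{-1/4}$ in the six classes
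\[
\pm(4,\sqrt{-2},2),\qquad\pm(2,\sqrt{-2},4),\qquad\pm(6,2+\sqrt{-2},2).
\]
For an isotropic class, $c_F(\lambda,0)=-2,1,4,2$ according as $\gcd(\alpha,\gamma,8)=1,2,4,8$.
\end{proposition}

\begin{proof}
The Fourier transform in $b$ intertwines the permutation representation on $(\Z/8\Z)^2$ with the Weil representation of $U(8)$. Hence $F$ is modular.

A weighted sum over translates by $T$ selects a residue class of exponents. So $F_\lambda$ is the part with exponents $\equiv\Delta\bmod8$ of a series $G_\lambda$ in $t$, which we now list. Let $\kappa=\cos(\pi\alpha/2)$. Let $\varepsilon(\alpha)$ be $1$ if $\alpha\equiv0\bmod8$, $-1$ if $\alpha\equiv4\bmod8$, and $0$ otherwise.

If $\gamma$ is odd, only the $P_{(1:b)}$ occur, and $G_\lambda=-2f_1$.

If $\gamma\equiv2\bmod8$, the $R_{(1:b)}$ contribute $2R_{(1:0)}$, whose denominator is $a_2^2$. The remaining terms involve $P_{(2:b)}=(a_{16}-i^bb_{16})(\e_0+i^b\e_2)\otimes\e_1/(a_8^2b_8)$. This gives
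\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
G_\lambda&\beta_2\text{ even}&\beta_2\text{ odd}\\\hline
\beta_1\text{ odd}&\dfrac{2b_4a_8}{a_2^2a_4^2}&\dfrac{2b_4b_8}{a_2^2a_4^2}\\
\beta_1\text{ even}&\dfrac{a_4}{a_2^2a_8}&\dfrac{a_4}{a_2^2b_8}-\dfrac{\varepsilon(\alpha)a_4+\varepsilon(\alpha-2)\bar a_4}{a_8^2b_8}
\end{array}
\]
The case $\gamma\equiv6$ follows from $F_{-\lambda}=F_\lambda$.

If $4\mid\gamma$, the $P_{(1:b)}$ contribute $2(-1)^\alpha f_1$. For $\gamma\equiv0\bmod 8$ the remaining terms are $\kappa R_{(0:1)}-\varepsilon(\alpha)P_{(0:1)}$. For $\gamma\equiv4\bmod 8$ they are
\[
\kappa R_{(2:1)}-\varepsilon(\alpha)P_{(4:1)}+\tfrac{1+(-1)^\alpha}4\big(P_{(0:1)}+P_{(4:1)}+P_{(2:1)}+P_{(2:3)}\big).
\]
Thus $G_\lambda=2(-1)^\alpha f_1+G'_\lambda$, where $G'_\lambda=0$ if $\alpha$ or $\beta_1$ is odd. Otherwise it is
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
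G'_\lambda&\beta_2\text{ even}&\beta_2\text{ odd}\\\hline
\gamma\equiv0&\dfrac{\kappa a_4}{\bar a_4^2a_8}-\dfrac{\varepsilon(\alpha)}{a_8a_{16}}&-\dfrac{\kappa a_4b_8}{\bar a_4^2a_8^2}\\
\gamma\equiv4&\dfrac{\kappa a_4a_8}{\bar a_4^2b_8^2}+\dfrac1{2a_8a_{16}}+\dfrac{1-2\varepsilon(\alpha)}{2a_8b_{16}}&\dfrac{a_4}{a_8^2b_8}-\dfrac{\kappa a_4}{\bar a_4^2b_8}
\end{array}
\]
The terms of non-positive order are read off from $a_n=1+2t^n+O(t^{4n})$ and $b_n=2t^{n/4}(1+O(t^{2n}))$.
\end{proof}

\subsection{The theta series as a product}

\begin{proposition}\label{proptheta2}
The form $F$ satisfies the hypotheses of Lemma~\ref{lemlift}, and its lift $\Psi$ equals $\Theta$.
\end{proposition}

\begin{proof}
A vector of $K'$ in the class $(4,2,4)$ has $\Delta\equiv4,12\bmod32$, so $\Delta\ne-4$. A vector in one of the other six classes has $\Delta\equiv6\bmod16$, so $\Delta\ne-2$. Hence the lemma applies, and $\Psi$ is holomorphic of weight $1$.

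This is the singular weight, so the Fourier series of $\Psi$ is supported on isotropic vectors \cite[\S3]{B95}. A sum of vectors of $\overline{\mathcal C}$ is isotropic only if they are all proportional. The terms of $\Psi$ along the ray through a primitive isotropic $\lambda_0$ are therefore those of $\prod_n(1-s^n)^{C(n\lambda_0)}$, where $s=e((\lambda_0,Z))$. One of the entries $\alpha,\gamma$ of $\lambda_0$ is odd, since otherwise $\beta\in2\OO$. By Proposition~\ref{propF} and the triple product identity, this product is $\theta(s)\theta(s^2)$.

As $\OO$ is a principal ideal domain, $\lambda_0=\varphi(x,y)$ for a coprime pair $(x,y)$, unique up to sign. So the terms of $\Theta$ along the same ray are those of $\sum_{z\in\OO}s^{|z|^2}=\theta(s)\theta(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lemlift} and Proposition~\ref{proptheta2}, it remains to show
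\begin{equation}\label{Cd}
C(\lambda)=-2d(\lambda)+d(\lambda/2),
\end{equation}
where $d$ is given by \eqref{dlambda} on $K'$ and is zero elsewhere. The series $\Theta$ is symmetric under $(\alpha,\beta,\gamma)\mapsto(\gamma,\bar\beta,\alpha)$, hence so is $C$. Both sides of \eqref{Cd} are also even in $\lambda$. If $\gamma$ is odd, \eqref{Cd} is clear. This leaves two cases. We use
\[
f_1=\frac{(a_4-b_4)(a_8+b_8)}{\bar a_4^4},\qquad f_2=\frac{(a_4-b_4)(a_8-b_8)}{\bar a_8^4},\qquad f_1-f_2=\frac{b_4^2}{a_4^2}f_1 .
\]
Put $X=a_{16}$, $Y=b_{16}$ and $D=X^4-Y^4$. The exponents of $X$ and $D$ are divisible by $16$, and those of $Y^j$ are $4j\bmod16$.

\emph{Case 1: $\gamma\equiv2\bmod8$ and $\alpha$ even.} The right side of \eqref{Cd} is the $\Delta$-th coefficient of $2(f_1-f_2)+1/(a_4a_8)$. The parts of this series with exponents $0,1,2,3\bmod4$ are
\[
\frac{a_4^3}{a_8\bar a_4^4},\qquad-\frac{2b_4^3b_8}{a_4^2\bar a_4^4},\qquad\frac{a_4^3}{b_8\bar a_4^4}-\frac1{a_4b_8},\qquad-\frac{2b_4^3a_8}{a_4^2\bar a_4^4}.
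\]
Insert $a_2^{-2}=(a_4^2-b_4^2)/\bar a_4^4$ in the first table. This gives \eqref{Cd} unless $\Delta\equiv2\bmod4$. In that case $\Delta\equiv2\alpha-\beta_1^2-2\bmod16$. So we need $1/a_4$ and $(\varepsilon(\alpha)a_4+\varepsilon(\alpha-2)\bar a_4)/a_8^2$ to agree in the exponents $2\alpha$ and $2\alpha-4\bmod16$. This follows from
\begin{align*}
D/a_4&=X^3-X^2Y+XY^2-Y^3,\\
Da_4/a_8^2&=X^3+X^2Y-XY^2-Y^3,\\
D\bar a_4/a_8^2&=X^3-X^2Y-XY^2+Y^3.
\end{align*}

\emph{Case 2: $4\mid\alpha$ and $8\mid\gamma$, or $\alpha\equiv\gamma\equiv4\bmod8$.} We must show that $G'_\lambda$ has the same $\Delta$-th coefficient as
\[
2f_2-\frac1{a_4a_8}-\varepsilon(\alpha)\Big(\frac1{a_8X}-\frac Y{a_8X^2}\Big),
\]
where the bracket is $f_2(t^4)$. The odd exponents of $f_2$ are $1,3\bmod8$.

If $\beta_1$ is odd, then $\Delta\equiv5,7\bmod8$ and both coefficients vanish.

If $\beta_1$ is even and $\beta_2$ is odd, then $\Delta\equiv10,14\bmod16$, and both rows of the second table equal $-a_4b_8/(\bar a_4^2a_8^2)$. In these exponents this series and $2f_2$ both reduce to $-4b_8X^2Y^2(X+Y)/D^2$.

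Let $\beta\in2\OO$, so that $4\mid\Delta$. In exponents divisible by $4$, the series $2f_2-1/(a_4a_8)$ reduces to $a_4/(\bar a_4^2a_8)$. The exponents of $Y/(a_8X^2)$ are $4,12\bmod32$. If $8\mid\gamma$, then $\Delta\not\equiv4,12\bmod32$ and we are done. If $\alpha\equiv\gamma\equiv4\bmod 8$, then $8\mid\Delta$ or $\Delta\equiv4,12\bmod32$, and the table gives
\[
G'_\lambda=\frac{a_4}{\bar a_4^2a_8}+\frac1{a_8X}+\frac2{a_8Y}.
\]
We need the part of $2/(a_8Y)$ with exponents $4,12\bmod32$ to be $-Y/(a_8X^2)$. After replacing $t^4$ by $t$ this follows from
\[
\frac2{a_2b_4}=\frac{2(a_8-b_8)(a_8^2+b_8^2)}{b_4\bar a_8^4},
\]
whose part with exponents $1,3\bmod8$ is $-b_4(a_8-b_8)/\bar a_8^4=-b_4/(a_2a_4^2)$.
\end{proof}

\section{A Borcherds product on $O(2,3)$ - The proof of Theorem~\ref{thm3}}\label{sec3}

Now let $\OO=\Z[\omega]$ and
\[
K'=\{\lambda=(\alpha,\beta)\in\Z\times\OO\},\qquad Q(\lambda)=(\alpha^2-8|\beta|^2)/24 .
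\]
Then $K=12\Z\times\sqrt{-3}\,\OO$ is isometric to $(\Z\times\OO,\,6c^2-|b|^2)$. Define $\Theta$ as before, with $\varphi(x,y)=(2|x|^2+|y|^2,x\bar y)$. As a restriction of a hermitian theta series of degree $2$, it is a modular form of weight $1$ for a subgroup of finite index in $O^+(U\oplus K)$. The forms of Theorem~\ref{thm3} correspond to the vectors $A\in K\cap\mathcal C$. The weight is no longer singular, so we compare divisors instead of Fourier coefficients.

\begin{proposition}
The series $F=\sum_\lambda\sum_{n\equiv24Q(\lambda)\,(24)}h[n]q^{n/24}\e_\lambda$ lies in $M^!_{-1/2,K}$.
\end{proposition}

\begin{proof}
We lift a scalar-valued form, as in \cite{Sch}. The group $K'/K$ is the sum of $\Z/4\Z$ with the form $3\alpha^2/8$ and $\mathbb F_3^2$ with the form $-(\alpha^2+\beta^2)/3$. The first is the discriminant form of $D_5(-1)$. By \eqref{bracket}, the function $\sigma=(\e_1+\e_3)/\theta_2^5$ is invariant under $\Gamma_0(2)$ in weight $-5/2$, and $\sigma|S=(\e_0-\e_2)/\theta_4^5$. For the second, $\e_0$ is fixed by $\Gamma_0(3)$, and $S$ maps it to $-\frac13\sum_\mu\e_\mu$.

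The eta quotient $\phi=h_1\theta_2^5/32=\eta_2^9\eta_6^5/(\eta_1^3\eta_3^7)$ has weight $2$ and trivial character on $\Gamma_0(6)$. Let $M=\left(\begin{smallmatrix}1&-1\\3&-2\end{smallmatrix}\right)$. Then $M\operatorname{diag}(2,1)$ is an Atkin--Lehner involution, so for some constant $\kappa$ we have
\[
\phi|M=\kappa\,h_3(\tau/2)\theta_4^5,\qquad \phi|MS=-12\kappa\,h_2(\tau/3)\theta_2^5,\qquad \phi|S=-\tfrac3{128}h_4(\tau/6)\theta_4^5 .
\]
These are the expansions at the cusps of widths $2,3,6$. Their constant terms are $-9\kappa$, $0$ and $-\frac3{128}$, and $\phi$ vanishes at $\infty$. The residue theorem gives $\kappa=-\frac1{128}$.

Sum $64\,\phi\,\sigma\otimes\e_0$ over $\Gamma_0(6)\backslash\SL_2(\Z)$. The four cusps contribute the parts with exponents in $Q(\lambda)+\Z$ of
\begin{gather*}
2h_1(\tau)(\e_1+\e_3)\otimes\e_0,\qquad-6h_2(\tau/3)(\e_1+\e_3)\otimes\textstyle\sum_\mu\e_\mu,\\
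-h_3(\tau/2)(\e_0-\e_2)\otimes\e_0,\qquad3h_4(\tau/6)(\e_0-\e_2)\otimes\textstyle\sum_\mu\e_\mu .
\end{gather*}
Let $n\equiv24Q(\lambda)\bmod24$. Then $3\mid n$ exactly when $\mu=0$, and $(-1)^{\alpha/2}=(-1)^{n/4}$ for even $\alpha$. So the total is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The principal part of $F$ is $q^{-1/2}\e_{\lambda_0}$ with $\lambda_0=(6,0)$, and $c_F(0,0)=2$. No $\lambda\in K'$ has $Q(\lambda)=-\frac12$, as this would force $|\beta|^2\equiv2\bmod4$. By Lemma~\ref{lemlift}, the lift $\Psi$ has weight $1$ and simple zeros exactly on the hypersurfaces
\[
uQ(Z)-(\lambda,Z)+v=0,\qquad \lambda\in\lambda_0+K,\quad uv=Q(\lambda)+\tfrac12\ne0 .
\]
We show that $\Theta$ vanishes on all of them. Then $\Theta/\Psi$ is holomorphic of weight $0$, so it is $1$ by the Koecher principle, and the theorem follows from Lemma~\ref{lemlift}.

For $Y\in\mathcal C$, the lattice $\OO^2$ with the form $(\varphi,Y)$ has determinant $Q(Y)^2$, and its dual is isometric to the lattice belonging to $Y/Q(Y)$. Poisson summation gives
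\begin{equation}\label{fricke}
\Theta(-Z/Q(Z))=-Q(Z)\Theta(Z).
\end{equation}
Next, $e((\varphi(x,y),\lambda_0))=(-1)^{|y|^2}$, which is $1$ exactly when $y\in2\OO$. Since $\varphi(x,2y)=2\varphi(\bar y,\bar x)$, we obtain
\[
\Theta(Z+\lambda_0)=2\Theta(2Z)-\Theta(Z).
\]
By \eqref{fricke} the right side vanishes if $Q(Z)=-\frac12$. This settles all hypersurfaces with $|u|=1$.

We now use induction on $|u|$. The zero set of $\Theta$ is invariant under translations by $K$, which change $\lambda$ by elements of $uK$. It is also invariant under the involution in \eqref{fricke}, which exchanges $u$ and $v$. So for $|u|\ge2$ it suffices to reach $|v|<|u|$ by a translation. Write $\lambda/u=(c,b)$ in the coordinates of $K$. We need
\[
\big|R-|b|^2\big|<1,\qquad\text{where }R=6c^2+\frac1{2u^2}.
\]
Translate so that $|c|\le\frac12$; then $0<R\le\frac{13}8$. Every coset of $\OO$ in $\C$ contains a point with $|b|^2\le\frac13$ and a point with $\frac34\le|b|^2\le\frac43$. Indeed, by symmetry it suffices to measure the distances from the triangle with vertices $0,\frac12,\frac12+\frac i{2\sqrt3}$ to the points $0$ and $\frac12-\frac{\sqrt3}2i$. The first choice works if $R<1$, and the second if $R\ge1$.
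\end{proof}

\section{Theta functions with CM zeros - The proof of Theorem~\ref{thmfinite}}\label{secfinite}

Let $\Theta(Z)=\sum_{x\in\Z^g}e(x^tZx/2)$ on the Siegel half-space $\H_g$, so that $\vartheta_A(\tau)=\Theta(\tau A)$. Put $G=\mathrm{Sp}_{2g}(\R)$ and let $\Gamma$ be Igusa's group $\Gamma(4,8)$. The zeros of $\Theta$ form an algebraic divisor $\mathcal D$ on $\mathcal X=\Gamma\backslash\H_g$. For a family $V$ let $\H_V=\H_g\cap V_\C$, and let $\mathcal X_V$ be its image in $\mathcal X$. Since $\Theta(iA)>0$, we have $\mathcal X_V\not\subset\mathcal D$.

We use two facts about special subvarieties. The components of an intersection of special subvarieties are special. An irreducible subvariety of $\mathcal X$ with a Zariski dense set of CM points is special \cite{T}.

For rational $A>0$ the points $\tau A$ form a special curve. The abelian variety at $\tau A$ is isogenous to a power of the elliptic curve at $\tau$, so $\tau A$ is a CM point exactly when $\tau$ is.

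\begin{proposition}\label{propseq}
Every sequence $A_n$ of forms with CM zeros has a subsequence whose terms are equivalent to members of one family $V$, where $\mathcal X_V$ and all components of $\mathcal D\cap\mathcal X_V$ are special.
\end{proposition}

\begin{proof}
\emph{Step 1: a limit group.} Let $H=\SL_2(\R)$, embedded diagonally in $G$, and let $s_A=\operatorname{diag}(A^{1/2},A^{-1/2})$. The group $s_AHs_A^{-1}$ consists of the matrices $\left(\begin{smallmatrix}a&bA\\cA^{-1}&d\end{smallmatrix}\right)$ and is defined over $\Q$. Its centralizer is compact, so it lies in no proper parabolic subgroup.

We apply two results in the form given in \cite[\S\S2,4]{CU}. By the theorem of Dani and Margulis, the curves $\{\tau A_n\}$ all meet a fixed compact subset of $\mathcal X$. After passing to a subsequence, there are thus $\gamma_n\in\Gamma$ and $s_n\in\gamma_ns_{A_n}H$ with $s_n\to s_\infty$. By the theorem of Mozes and Shah \cite{MS}, along a further subsequence the groups $H_n=s_nHs_n^{-1}$ lie in the identity component $L$ of a semisimple $\Q$-subgroup, and their orbits equidistribute in $(\Gamma\cap L)\backslash L$. Then $s_\infty Hs_\infty^{-1}\subset L$ as well.

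Each $Z\in\H_g$ determines a complex structure $J_Z\in G$, and conjugation by $J_Z$ is a Cartan involution. Let $\Omega$ be the set of $Z$ with $J_Z\in L$. It contains the discs $\tau\mapsto s_n(\tau1_g)$ for $n\le\infty$. It is a single $L$-orbit. Indeed, let $Z,Z'\in\Omega$ and write $Z'=\exp(P)Z$ with $P$ in the noncompact part of the Cartan decomposition at $Z$. Then $\exp(2P)=J_{Z'}J_Z^{-1}\in L$. As $L$ is stable under the Cartan involution, $P$ lies in $\mathfrak l=\operatorname{Lie}L$. The image of $\Omega$ in $\mathcal X$ is special \cite[Lemme~4.1]{CU}.

\emph{Step 2: the family.} The algebra $\gamma_n^{-1}\mathfrak l\gamma_n$ contains $\operatorname{diag}(1_g,-1_g)$, which grades it in three pieces. Let $\mathfrak n_n$ be the upper piece; it contains $\left(\begin{smallmatrix}0&A_n\\0&0\end{smallmatrix}\right)$. Then $\gamma_n\mathfrak n_n\gamma_n^{-1}$ is the nilradical of a rational parabolic subalgebra of $\mathfrak l$. There are finitely many of these up to conjugation by $\Gamma\cap L$ \cite[\S15]{Bo}. Passing to a subsequence, we may assume that all are conjugate. Translating by $\gamma_1^{-1}$, we may also assume $\gamma_1=1$.

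Let $V$ be the space of rational $B$ with $\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)\in\mathfrak n_1$. The common kernel of each $\mathfrak n_n$ is the standard Lagrangian. So an element of $\Gamma$ conjugating $\mathfrak n_n$ to $\mathfrak n_1$ is block triangular, and $A_n$ is $\GL_g(\Z)$-equivalent to a member of $V$.

Double commutators with $\left(\begin{smallmatrix}0&0\\A_1^{-1}&0\end{smallmatrix}\right)\in\mathfrak l$ show that $A_1^{-1}V$ is closed under squaring. It is therefore a unital Jordan algebra of matrices, closed under inverses and under $(P,P')\mapsto PP'P$. Hence $V$ is a family.

The block triangular subgroup of $L$ is parabolic, so it is transitive on $\Omega$, and it preserves $\H_V$. Thus $\Omega\subset\H_V$. Since $\Omega$ is a closed complex submanifold containing $iA_1+V_\R$, we get $\Omega=\H_V$.

\emph{Step 3: density of CM points.} Let $Z$ be a smooth point of the zero set of $\Theta$ in $\H_V$. For $l\in L$ with $ls_\infty(i1_g)=Z$ consider the disc $\delta_l(\tau)=ls_\infty(\tau1_g)$.

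The tangent spaces of these discs at $Z$ span a subspace $\mathfrak q$ of $\mathfrak p=T_Z\H_V$ which is invariant under the stabilizer of $Z$. So $\mathfrak q+[\mathfrak q,\mathfrak q]$ is an ideal of $\mathfrak l$. It contains the Lie algebra of $ls_\infty H(ls_\infty)^{-1}$, and in particular the matrix $J_Z$. As $\operatorname{ad}J_Z$ is invertible on $\mathfrak p$, we have $\mathfrak q=\mathfrak p$. We may therefore choose $l$ with $\Theta\circ\delta_l\not\equiv0$.

By equidistribution there are $l_n\in(\Gamma\cap L)H_n$ with $l_n\to l$. The discs $\tau\mapsto l_ns_n(\tau1_g)$ lie in $\H_V$ and converge to $\delta_l$. By Hurwitz's theorem they contain zeros of $\Theta$ tending to $Z$. Each such zero is $\Gamma$-equivalent to a point $\tau A_n$ with $\vartheta_{A_n}(\tau)=0$, so it is a CM point. Thus CM points are dense in every component of $\mathcal D\cap\mathcal X_V$, and these components are special.
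\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}]
Let $V_1,V_2,\dots$ be the countably many families for which $\mathcal X_V$ and the components of $\mathcal D\cap\mathcal X_V$ are special. Let $A\in V_j$ be positive definite. The special curve $\{\tau A\}$ is not contained in $\mathcal D$, so it meets these components in special points. Hence $A$ has CM zeros.

If no finite list sufficed, we could choose forms $A_n$ with CM zeros, with $A_n$ inequivalent to every member of $V_1,\dots,V_n$. This contradicts Proposition~\ref{propseq}.
\end{proof}

\section{Theta functions that are not Borcherds products}\label{secnot}

\subsection{Commutative families}
Let $A$ be a positive definite rational form on a lattice $\Lambda$. Let $E$ be a commutative unital $\Q$-algebra of self-adjoint endomorphisms of $\Lambda_\Q$; it is a product of totally real fields. The decomposition $E\otimes\R=\R^d$ gives $A=Q_1+\dots+Q_d$ and a Hilbert theta series
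\[
\Theta_E(\tau_1,\dots,\tau_d)=\sum_{x\in\Lambda}e\big(\tau_1Q_1(x)+\dots+\tau_dQ_d(x)\big).
\]
Call $E$ \emph{admissible} if all positive definite forms in the family $AE$ have CM zeros.

\begin{lemma}\label{lemshape}
If $E$ is admissible, each component of the zero set of $\Theta_E$ is given by an equation $\tau_i=\mathrm{const}$ or $\tau_j=M\tau_i$, with $M\in\GL_2^+(\R)$. If the equation involves one place of a simple factor of $E$, it involves all of them. If $i$ and $j$ belong to factors $\Q$, then $M$ can be taken rational.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_r$ be the families from the proof of Theorem~\ref{thmfinite}. The $\mathcal X_{V_j}$ have finitely many translates under $\GL_g(\Z)$. The preimage of their union in $\H_{AE}\cong\H^d$ is a closed analytic set. It contains $iB$ for all positive definite $B\in AE$, so it is everything. Hence $\mathcal X_{AE}$ lies in one translate, and the components of the zero set of $\Theta_E$ are special.

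In particular they are totally geodesic, and the totally geodesic complex hypersurfaces of $\H^d$ have the stated equations. Suppose an equation involved some but not all places of a factor. The Hilbert modular group of that factor projects densely to any proper set of places. So the translates of the hypersurface would be dense, forcing $\Theta_E=0$. The last claim is the description of special curves in a product of two modular curves.
\end{proof}

For $E=\Q\times\Q$ we speak of a \emph{pencil} $(Q_1,Q_2)$, and write $\Theta(\tau,w)$ for $\Theta_E$.

\begin{lemma}\label{lemcusp}
Let the pencil be admissible. Suppose that $\Theta(\tau,w)$, divided by a modular form in $w$, tends to a function $\psi(\tau)\not\equiv0$ as $w$ tends to a cusp. If $\psi(\tau_0)=0$ with $\tau_0\in\H$, then $\Theta(\tau_0,w)=0$ for all $w$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem there are zeros $(\tau_n,w_n)$ with $\tau_n\to\tau_0$ and $w_n$ tending to the cusp. We may choose the $w_n$ off the components $w=\mathrm{const}$. On a product of open modular curves, the other components are finitely many fibres $\tau=\mathrm{const}$ and finitely many modular correspondences. The latter are proper over the first factor. So $(\tau_n,w_n)$ eventually lies on a component $\tau=\tau_0$.
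\end{proof}

The next lemma is a variant of the multiplicative Hecke symmetries of Heim and Murase \cite{HM}.

\begin{lemma}\label{lemhecke}
Consider an admissible pencil on $\Lambda\subset W_1\oplus W_2$ with $\dim W_i=2$, such that $Q_i$ is integral on the projection $\Lambda_i$ of $\Lambda$ to $W_i$. Let $p$ be an odd prime at which $\Lambda$ agrees with $\Lambda_1\oplus\Lambda_2$ and both $\Lambda_i$ are unimodular. Let $r(m,n)$ be the number of $x\in\Lambda$ with $Q_1(x)=m$ and $Q_2(x)=n$. If $\Lambda_2$ does not represent $p$, then $4\mid r(pm,1)$ for all $m$ prime to $p$.
\end{lemma}

\begin{proof}
Let $L_i=\Lambda\cap W_i$, and let $N$ be a common level of $L_1$ and $L_2$ prime to $p$. The function $\Xi=\Theta/(\vartheta_{L_1}(\tau)\vartheta_{L_2}(w))$ is rational on $X_1(N)\times X_1(N)$. It has rational Fourier coefficients, so it is defined over $\Q$ for the corresponding canonical model \cite[Chapter~6]{Sh}.

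By Lemma~\ref{lemshape}, its divisor consists of fibres and of a Galois-invariant sum of modular correspondences. The Galois orbit of a modular correspondence is, up to multiplicity, the correspondence of a double coset in $\GL_2$ of the finite adeles. All of these commute with $T_p$, because $p\nmid N$. So the multiplicative transforms of $\Xi$ by $T_p$ in $\tau$ and by the transpose of $T_p$ in $w$ have the same divisor up to fibres. Their quotient is a function of $\tau$ times a function of $w$.

The transpose of $T_p$ differs from $T_p$ by a diamond operator. That operator multiplies the cosets of $L_2$ by an integer prime to $N$. It thus replaces $\Lambda$ by a lattice $\Lambda^*$ with the same projections. Let $\ell(m,n)$ be the Fourier coefficients of $\log\Theta$, and let $\ell^*$ and $r^*$ refer to $\Lambda^*$. Comparing the logarithms of the two transforms at $(m,1)$ gives
\[
\ell(pm,1)=\ell^*(m,p).
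\]
Write $\Theta=1+2f$, where $f$ has integral coefficients. Over $\Z_{(2)}$ we have $\log\Theta\equiv2f(\tau,w)+2f(2\tau,2w)\bmod4$. So $\ell\equiv r$ and $\ell^*\equiv r^*\bmod 4$ when the second index is odd. Finally, $r^*(m,p)=0$.
\end{proof}

\subsection{Hermitian forms - The proof of Theorem~\ref{thmorders}}
Let $\dim\mathbb A\ge2$. Call a full $\Z$-lattice $\Lambda\subset\mathbb A^2$ \emph{good} if every positive definite hermitian form on it has CM zeros.

\begin{lemma}\label{lemline}
Let $\Lambda$ be good, let $z\in\mathbb A$, and put $L=\{x:(x,zx)\in\Lambda\}$. Then $L$ is not stable under left multiplication by an element $u\in\mathbb A$ of odd integral trace.
\end{lemma}

\begin{proof}
The substitution $y\mapsto y+zx$ preserves the space of hermitian forms, so we may assume $z=0$.

We first show that $\vartheta_L=\sum_{x\in L}q^{|x|^2}$ has no zero $\tau_0\in\H$. For each $b\in\mathbb A$ the pencil $(|x+by|^2,|y|^2)$ is admissible, and its theta series tends to $\vartheta_L(\tau)$ as $w\to i\infty$. If $\vartheta_L(\tau_0)=0$, then Lemma~\ref{lemcusp} gives
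\[
\sum_{(x,y)\in\Lambda,\ |y|^2=n}e\big(\tau_0|x+by|^2\big)=0
\]
for all $n$ and all $b\in\mathbb A$, hence for all $b\in\mathbb A_\R$. Take $n>0$ for which the sum is not empty. The sum is periodic in $b$, and its mean is a positive multiple of $\int e(\tau_0|x|^2)\,dx\ne0$. This is a contradiction.

Now suppose $uL\subset L$. The value of $\vartheta_L$ at a cusp $a/c$ is a non-zero multiple of the Gauss sum $\sum_{x\in L/cL}e(a|x|^2/c)$. This sum is non-zero if $\frac ac|x|^2\in\Z$ for all $x\in L$ with $\frac ac(x,L)\subset\Z$. The condition holds because $(x,x)=2|x|^2$ and $(x,ux)=\tr(u)|x|^2$. So $\vartheta_L$ vanishes at no cusp either, which contradicts the valence formula.
\end{proof}

If $u$ is integral and $\Lambda=\OO^2$, then $L=\{x\in\OO:ux\in\OO\}$ is stable under $u$, since $u(ux)=\tr(u)ux-|u|^2x$. Hence
\begin{equation}\label{oddtrace}
\text{$\OO^2$ is not good if $\mathbb A$ contains an integral element of odd trace.}
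\end{equation}
For imaginary quadratic fields we can treat arbitrary lattices.

\begin{proposition}\label{propgood}
Let $k$ be imaginary quadratic. A lattice $\Lambda\subset k^2$ is good if and only if it is $\GL_2(k)$-equivalent to $\Z[i]^2$ or $\Z[\sqrt{-2}]^2$.
\end{proposition}

\begin{proof}
These two lattices are good by \cite{SW} and Theorem~\ref{thm2}. Conversely, let $\Lambda$ be good. By the structure theorem for lattices over quadratic orders \cite{BF}, we may assume $\Lambda=I\oplus\OO$ for an order $\OO$ and a non-zero ideal $I\subset\OO$.

\emph{The order $\OO$ has class number one.} Suppose not. Then $\OO^\times=\{\pm1\}$, and there is an odd prime $p$, prime to the discriminant and to $[\OO:I]$, which splits into non-principal ideals. Choose $\xi\in I$ such that $p$ divides $|\xi|^2$ exactly once, and an integer $M>2|\xi|$ prime to $p$. The pencil $(|Mx+\xi y|^2,|y|^2)$ satisfies the hypotheses of Lemma~\ref{lemhecke}. But $r(|\xi|^2,1)=2$, a contradiction.

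\emph{The discriminant of $k$ is even.} The thirteen orders of class number one have conductor $1$, $2$ or $3$. So $\Lambda$ is equivalent to $\OO_k\oplus\OO$ or $\OO^2$. Odd discriminants are excluded by Lemma~\ref{lemline} with $z=0$ in the first case, and by \eqref{oddtrace} in the second. Hence $\OO$ is $\Z[i]$, $\Z[\sqrt{-2}]$ or $\Z[2i]$.

\emph{The order $\Z[2i]$ does not occur.} Write $x=x_1+ix_2$ and $y=y_1+iy_2$. The matrix $\left(\begin{smallmatrix}1+i&i\\-i&1-i\end{smallmatrix}\right)\in\SL_2(\Z[i])$ identifies $\Z[2i]\oplus\Z[i]$ and $\Z[2i]^2$ with the sublattices of $\Z[i]^2$ given by
\[
x_1+x_2+y_1\equiv0\qquad\text{and}\qquad x_1+x_2+y_1\equiv x_1+y_1+y_2\equiv0\pmod2 .
\]
Consider the pencil $(|x|^2,|y|^2)$. Put $\mu=(\theta_2/\theta_3)(8\tau)$ and $\nu=(\theta_2/\theta_3)(8w)$. The function $\mu$ is a Hauptmodul with cusp values $0,\infty,\pm1,\pm i$. After division by $\theta_3(8\tau)^2\theta_3(8w)^2$, the two theta series are
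\[
(1+\nu)(1+\mu^2+2\mu\nu)\qquad\text{and}\qquad1+\mu\nu(1+\mu+\nu).
\]
At $\nu=i$ each has a root $\mu$ which is not a cusp value. This $\mu$ is not a root at $\nu=0$, which contradicts Lemma~\ref{lemcusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmorders}]
By \cite{SW} and Theorem~\ref{thm2}, (3) implies (1), and (1) implies (2). Assume (2). A maximal order of a rational quaternion algebra contains an element of odd trace, and an octonion algebra contains a quaternion algebra. So \eqref{oddtrace} gives $\dim\mathbb A\le2$, and Proposition~\ref{propgood} gives (3).
\end{proof}

\begin{example}\label{exlipschitz}
Over the Lipschitz order take $A=|x|^2+\frac12\tr(xb\bar y)+2|y|^2$ with $b=1+i+j+k$. Completing the square and separating the parities of $|y|^2$ gives
\[
\vartheta_A(\tau)=\tfrac12\theta(q)^8(2-\lambda+\lambda^2),\qquad\lambda=(\theta_2/\theta_3)^4(2\tau).
\]
At its zeros we have $\lambda(1-\lambda)=2$, so $j(2\tau)=-64$. This is not one of the thirteen rational singular moduli. Hence no zero of $\vartheta_A$ is a CM point.
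\end{example}

\subsection{Three and four variables - The proof of Theorem~\ref{thmlow}}
Let $V$ be a family on $\Lambda=\Z^g$ whose positive definite members have CM zeros, and fix one of them, $A$. Then $J=A^{-1}V$ is a formally real Jordan algebra over $\Q$. It is a product of simple factors, and their units decompose $\Lambda_\Q$ into subspaces $W_i$ which are orthogonal for all forms in $V$. The following lemma holds for every $g$.

\begin{lemma}\label{lemjordan}
Every simple factor of $J$ has degree at most $2$ over $\Q$. For a factor of degree $2$, the lattice $\Lambda\cap W_i$ is an orthogonal summand of $\Lambda$ of even rank. If $J=\Q^g$, then $\Lambda$ is a sum of lattices of rank at most $2$, orthogonal for all forms in $V$.
\end{lemma}

\begin{proof}
The generic minimal polynomial of a simple factor is irreducible. By Hilbert's irreducibility theorem, a factor of degree $d$ with unit $\epsilon$ therefore contains a field $k$ of degree $d$. The algebra $E=k+\Q(1-\epsilon)$ is admissible. Write $z$ for the variables belonging to $k$, and $w$ for the remaining variable if there is one.

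If $d\ge3$, Lemma~\ref{lemshape} shows that for general $w$ the Hilbert modular form $\Theta_E(\cdot,w)$ has no zeros. Its inverse is then holomorphic of negative weight, which the Koecher principle forbids.

If $d=2$ and $\epsilon\neq1$, no component of the zero set involves both $z$ and $w$. For general $w_0$ the Hilbert modular function $\Theta_E(z,w)/\Theta_E(z,w_0)$ is then holomorphic in $z$, hence independent of $z$. So $\Theta_E$ is the product of the theta series of $\Lambda\cap W_i$ and $\Lambda\cap W_i^\perp$. These two lattices therefore span $\Lambda$.

Now let $J=\Q^g$. Put $L_i=\Lambda\cap W_i$ and $B=\Lambda/\bigoplus L_i$, and let $B_{ij}\subset B$ be the subgroup supported in the coordinates $i,j$. No non-zero element of $B$ is supported in one coordinate. Consider
\[
\Xi=\frac{\Theta_J}{\prod_i\vartheta_{L_i}(\tau_i)}=\sum_{x\in B}\prod_i\frac{\vartheta_{L_i+x_i}}{\vartheta_{L_i}}(\tau_i).
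\]
This is a rational function on a product of compact modular curves, and each component of its divisor involves at most two variables. Taking the quotient $\Xi(\dots,\tau_i,\dots)/\Xi(\dots,\tau_i',\dots)$ successively in three different variables gives a function with trivial divisor, which must be $1$. Hence no monomial of $\log\Xi$ involves three variables. So $\Xi=\prod_{i<j}\Xi_{ij}$, where $\Xi_{ij}$ is the corresponding sum over $B_{ij}$.

Fix $i$, rescale $\tau_i$ so that $\vartheta_{L_i}=\theta(q)$, and let all other variables tend to $0$. Their factors tend to $1$. If $m$ is the order of the $i$-th projection of $B$, we obtain
\[
\frac{|B|}m\cdot\frac{\theta(q^{1/m^2})}{\theta(q)}=\prod_{\substack{j<l\\ j,l\ne i}}|B_{jl}|\cdot\prod_{j\ne i}\frac{\theta(q^{1/|B_{ij}|^2})}{\theta(q)}.
\]
The series $\theta(q^r)$ with $r>0$ are multiplicatively independent, as their first non-constant terms show. So at most one $B_{ij}$ is non-zero for the given $i$, and $|B|=\prod_{j<l}|B_{jl}|$. The non-zero $B_{jl}$ thus have disjoint supports, and $B$ is their direct sum.
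\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlow}]
If all simple factors of $J$ are $\Q$, then $J=\Q^g$ and Lemma~\ref{lemjordan} applies. If $J$ is not simple and has a factor of degree $2$, the same lemma splits off a summand of rank $2$, and the complement has rank at most $2$.

Otherwise $J$ is simple of degree $2$, and $g=4$. Its trace zero part has an anticommuting basis $e_1,\dots,e_m$ with $e_j^2\in\Q_{>0}$ and $m\ge3$. Four such operators would make $\R^4$ a module over the algebra of $2\times2$ quaternion matrices, so $m=3$. The operator $e_1e_2e_3$ commutes with $J$, is skew-adjoint, and has negative rational square. It makes $\Lambda_\Q$ a plane over an imaginary quadratic field, for which all forms in $V$ are hermitian. As $\dim V=4$, the space $V$ consists of all hermitian forms. Now apply Proposition~\ref{propgood}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corternary}]
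By Theorems~\ref{thmfinite} and~\ref{thmlow}, up to equivalence and finitely many exceptions the forms in question lie in finitely many families of dimension $2$. In three variables such a family is a pencil $(Q_1,Q_2)$ of ranks $2$ and $1$. Fix one, and write $\sim$ for equality up to a factor from a finite set depending only on the pencil.

A primitive form in the pencil is $A=s(aQ_1+bQ_2)$ with coprime integers $a,b>0$ and $s\sim1$. Its lattice $L$ has $\det L\sim a^2b$. A Borcherds product for $(\Z,Nx^2)$ is an eigenform of $\tau\mapsto-1/(N\tau)$, so $\vartheta_L=\vartheta_{L'(N)}$. Comparing growth at $0$ gives $(\det L)^2=N^3$. Moreover, the values of $L'(N)$ are coprime integers. The dual form is $(bQ_1'+aQ_2')/(sab)$ with fixed forms $Q_i'$, so $N\sim ab$. It follows that $a\sim b$, which leaves finitely many pairs $(a,b)$.
\end{proof}

\end{document}
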